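# Strongly self-interacting processes on compact manifolds: the dichotomy in every dimension and its failure in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauthier and Monmarché proved that a self-interacting diffusion or velocity jump process on the circle, with a rank-one kernel, is either exponentially ergodic or almost surely convergent. We prove this dichotomy for both processes and every Morse function on every compact manifold. We also settle the critical case, excluded in their work, in which zero is a critical value. In arbitrary rank we give a criterion for exponential ergodicity and, for generic kernels, identify all possible limit points. Explicit examples show that the dichotomy fails in rank two and, for degenerate functions, in every dimension at least two.

## 1. Introduction

### 1.1 The model

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$. Let $F:M\to\mathbb R^n$ be smooth; we call $n$ the *rank*. Put
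$$W(x,y)=F(x)\cdot F(y),\qquad F_u=u\cdot F,\qquad U_t=U_0+\int_0^tF(X_s)\,ds .$$
The particle $X_t$ moves in the potential $F_{U_t}$, which equals $\int_0^tW(\cdot,X_s)\,ds$ when $U_0=0$. We consider two Markov processes.

* **The diffusion** $Z=(X,U)$ has generator
$$Lf=\tfrac12\Delta f-\langle\nabla F_u,\nabla f\rangle+F\cdot\partial_uf .$$
* **The jump process** $Z=(X,V,U)$ follows geodesics with unit velocity $V$. At a constant rate $\lambda>0$ the velocity is redrawn uniformly (a *refreshment*). At rate $\langle\nabla F_U(X),V\rangle_+$ it is reflected in the hyperplane $\nabla F_U(X)^\perp$ (a *bounce*).

The second is the bouncy particle dynamics of [BVD]. On the circle with $n=1$, these are the two processes of [GM], whose constant flip rate is our $\lambda/2$.

A state is denoted $z=(x,u)$ or $z=(x,v,u)$. Let $\Sigma$ be the unit sphere of $\mathbb R^n$. We write $r=|u|$, $\theta=u/r$ and $\Theta_t=U_t/|U_t|$.

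Throughout, $F$ is **nowhere flat**: for each $(x,\theta)\in M\times\Sigma$, some derivative of positive order of $F_\theta$ at $x$ is nonzero. This is assumed in [GM], and it holds for Morse functions.

We call the process **exponentially ergodic** if it has a unique invariant probability $\mu$, this measure has full support, and for every $\kappa>0$ there are $C,c>0$ with
$$\|P_t(z,\cdot)-\mu\|_{TV}\le Ce^{\kappa|u|-ct}\qquad\text{for all }z,t.$$
This implies exponential convergence whenever $U_0$ has an exponential moment.

### 1.2 Previous results

Gauthier and Monmarché [GM, Theorem 1] treat $d=n=1$, assuming that $F$ changes sign and that $0$ is a regular value. If $F$ has no positive local minimum and no negative local maximum, both processes converge exponentially fast to equilibrium. Otherwise $X_t$ converges almost surely to such an extremum, and each one has positive probability. They present this as a first step towards the general case.

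Benaïm and Gauthier [BG] prove exponential convergence of the diffusion for all $d$ and $n$ when the components of $F$ are orthogonal Laplace eigenfunctions. Lörler [L] improves their rates. Both proofs rely on the explicit invariant measure available in that case. I know of no earlier extension of the dichotomy beyond $d=n=1$.

### 1.3 New results

Unless stated otherwise, each result holds for both processes and every initial state.

**Theorem 1 (rank one).** Let $n=1$. Assume that $F$ is a Morse function, or that $d=1$. Let $\mathcal M$ consist of the local minima where $F\ge0$ and the local maxima where $F\le0$.

(a) If $\mathcal M=\emptyset$, the process is exponentially ergodic.

(b) If $\mathcal M\neq\emptyset$, then almost surely $|U_t|\to\infty$ and $X_t$ converges to a point of $\mathcal M$. Each point of $\mathcal M$ is the limit with positive probability.

(c) Suppose $p\in\mathcal M$ and $F(p)=0$, and let $m$ be the order of vanishing of $F$ at $p$. For the diffusion, $U_t^2/t\to d/m$ almost surely on $\{X_t\to p\}$.

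This contains the theorem of [GM], and it is stronger even on the circle.

For general rank, define a compact set $\mathcal S\subset M\times\Sigma$. If $d\ge2$, let
$$\mathcal S=\{(x,\theta):\nabla F_\theta(x)=0,\ \nabla^2F_\theta(x)\ge0\}.$$
If $d=1$, let $\mathcal S$ be the closure of the set of pairs $(x,\theta)$ such that $x$ is a local minimum of $F_\theta$. This is a subset of the set displayed.

Call $p$ a **trap** if it is a nondegenerate local minimum of $W(p,\cdot)$. This forces $F(p)\ne0$.

**Theorem 2 (arbitrary rank).**

(a) Suppose there is a $C^1$ function $N:\mathbb R^n\setminus\{0\}\to(0,\infty)$, positively homogeneous of degree one, such that $\nabla N(\theta)\cdot F(x)<0$ for all $(x,\theta)\in\mathcal S$. Then the process is exponentially ergodic.

(b) Every trap is the limit of $X_t$ with positive probability. Conversely, almost surely, if $X_t$ converges to a point $p$, then $|U_t|\to\infty$ and $(p,\theta)\in\mathcal S$ for some accumulation point $\theta$ of $\Theta_t$. If $F(p)\neq0$, then $\theta=F(p)/|F(p)|$.

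(c) Suppose $n=d+1$ and $F$ embeds $M$ as the boundary, with positive Gauss curvature, of a convex body $Q$. If $0$ is interior to $Q$, the process is exponentially ergodic. If $0\notin Q$, then $X_t$ converges almost surely to the minimiser of $|F|$.

Suppose that $0$ is a regular value of $F$, and that no $p$ with $F(p)\ne0$ is a degenerate critical point of $W(p,\cdot)$. These conditions are generic, by jet transversality. Part (b) then says that **the possible limits of $X_t$ are exactly the traps**.

For an example of (a), suppose $\Delta F_i=-\lambda_iF_i$ with $\lambda_i>0$, and take $N(u)^2=\sum\lambda_iu_i^2$. Then $N(\theta)\nabla N(\theta)\cdot F=-\Delta F_\theta$. So (a) applies if the gradient and Hessian of $F_\theta$ never vanish together. By compactness it then applies to all $C^2$-small perturbations of $F$ as well. The criterion is only a sufficient condition, and I do not claim that it covers every case of [BG].

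**Theorem 3 (the restrictions in Theorem 1 are needed).**

(a) On $\mathbb R/2\pi\mathbb Z$, let
$$F(x)=\rho(x)(\cos x,\sin x),\qquad \rho(x)=1+300(1-\cos x)^2(1+\cos x)^j .$$
For $j=0$, almost surely $|U_t|\to\infty$ and $X_t$ does not converge. For $j=1$, the probability that $X_t$ converges lies strictly between $0$ and $1$.

(b) For each $d\ge2$ there is a nowhere flat real function $F$ on the flat $d$-torus with the following properties. It changes sign, has finitely many critical points, has $0$ as a regular value, and satisfies $\mathcal M=\emptyset$. Nevertheless, the law of the diffusion does not converge exponentially fast in total variation. If $d\ge4$, then with positive probability $X_t$ converges to a saddle point of $F$.

### 1.4 Method and conventions

The one-dimensional hitting-time estimates of [GM] are replaced by an occupation estimate (Lemma 5) and a barrier estimate (Lemma 6). The use of Harris' theorem follows [GM], and the submersion argument in Lemma 4 follows the method of [BLMZ]. Exponential Lyapunov functions with a velocity-dependent factor appear in [DBD, DGM]. That noise prevents convergence to linearly unstable points is a classical theme [P].

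Constants $C,c>0$ may change from line to line. Since $|U_t-U_0|\le t\|F\|_\infty$, the processes do not explode and Dynkin's formula applies to the test functions below.

## 2. Reachability

**Lemma 4.** Let $D=1+\operatorname{diam}M$ and $R>0$.

(a) For $p\in M$, $\varepsilon>0$ and $T\ge D$,
$$\inf_{|u|\le R}\mathbb P_z\big(\operatorname{dist}(X_t,p)<\varepsilon\text{ for all }t\in[D,T]\big)>0 .$$

(b) Suppose $0$ is interior to the convex hull of $F(M)$. For each nonempty open set $O$ of states, $\inf_{|u|\le R}P_t(z,O)>0$ for all large $t$. Moreover, for all large $t$, the measures $P_t(z,\cdot)$ with $|u|\le R$ dominate a common nonzero measure.

*Proof.* **Step 1: comparison.** Define the *free* process, with law $\mathbb P^0_z$, by deleting the drift or the bounces while keeping $\dot U=F(X)$. For $|u|\le R$ we claim that $\mathbb P_z\ge c(R,T)\,\mathbb P_z^0$ on paths up to time $T$.

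For the jump process, generate the bounces by thinning an independent Poisson clock whose rate bounds the bounce rate on $[0,T]$. If this clock does not ring, the two processes coincide.

For the diffusion, Girsanov's theorem and Itô's formula for $F_{U_t}(X_t)$ give
$$\log\frac{d\mathbb P_z}{d\mathbb P^0_z}=F_u(x)-F_{U_T}(X_T)+\int_0^T\Big(|F|^2+\tfrac12\Delta F_{U_t}-\tfrac12|\nabla F_{U_t}|^2\Big)(X_t)\,dt,$$
which is bounded. It therefore suffices to treat the free processes.

**Step 2: following paths.** With positive probability, a free process follows any given $1$-Lipschitz path from $x$ to any given accuracy. For Brownian motion this is the support theorem.

For the jump process, approximate the path by a unit-speed broken geodesic, replacing waiting by small back-and-forth motions. A short first segment accommodates the initial velocity, and a short last segment gives any desired terminal velocity. The refreshment times and directions have positive densities, which proves the assertion.

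The free paths depend continuously on the initial state. So the probabilities of the open events in the lemma are lower semicontinuous in $z$, and their positivity is uniform on $\{|u|\le R\}$. This proves (a).

**Step 3: steering $U$.** Choose $y_1,\dots,y_J$ such that the convex hull of the $F(y_i)$ contains a ball about $0$. Given a target $(x',u')$, travel from $x$ through all the $y_i$ to $x'$. This takes a time $t'\le(J+1)D$ and adds a bounded vector $b$ to $U$.

For large $t$, uniformly in $|u|\le R$, the vector $(u'-u-b)/(t-t')$ is a convex combination $\sum\alpha_iF(y_i)$. Waiting a time $\alpha_i(t-t')$ at each $y_i$ brings us to the target at time $t$. Step 2 now gives the first assertion of (b).

**Step 4: local minorisation.** By the Markov property, it remains to find $t_1,c>0$ and nonempty open sets $O_1,O_2$ such that
$$P^0_{t_1}(z,\cdot)\ge c\operatorname{vol}|_{O_2}\qquad(z\in O_1).\tag{1}$$

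For the diffusion, use an isometric embedding to write $\Delta=\sum E_i^2$ with vector fields $E_i$ spanning $TM$. Their iterated brackets with $F\cdot\partial_u$ are $(E_{i_1}\cdots E_{i_k}F)\cdot\partial_u$, $k\ge1$. These span the $u$-directions, because $F$ is nowhere flat. Under this parabolic Hörmander condition there is a jointly smooth transition density ([IK, Theorem 3]; see also [BG, §4]). This gives (1).

For the jump process, choose $y_0,\dots,y_n$ with affinely independent images under $F$, and another point $o$. Consider the following broken geodesic.

* Starting at $o$, for each $i$ in turn, it follows a geodesic to $y_i$ and retraces it to $o$.
* It then follows a segment shorter than the injectivity radius.
* It makes a last turn and continues for a time $s\ge0$.

Fix the total duration and the number of turns. The terminal state is a smooth function of the initial state, the turning times and the new directions, the latter read in a parallel frame. At $s=0$, its differential in the times and directions is onto, for three reasons.

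1. Lengthening both legs of excursion $i$ by $h_i$, where $\sum h_i=0$, fixes the terminal $(X,V)$. It changes $U$ by $2\sum h_iF(y_i)+O(|h|^2)$, and these first-order variations span $\mathbb R^n$.
2. Varying the length and direction of the short segment, and compensating the time in one excursion, moves $X$ in every direction.
3. Varying the last direction moves only $V$, in every direction.

Surjectivity persists for small $s>0$. The turning parameters have a positive density, so the inverse function theorem, with the initial state as a parameter, gives (1). ∎

We will also use a consequence of Lévy's zero–one law. If $\mathcal E$ is a shift-invariant event, then $\mathbb P_{Z_t}(\mathcal E)\to\mathbf 1_{\mathcal E}$ almost surely along rational times. Since $(X,U)$ is continuous, we obtain:

**(Z)** *Suppose $\mathbb P_z(\mathcal E)\ge c>0$ whenever $(x,u)$ lies in an open set $O$. Then almost surely on $\mathcal E^c$, we have $(X_t,U_t)\notin O$ for all large $t$.*

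## 3. The occupation estimate

**Lemma 5.** Let $\mathcal K\subset(M\times\Sigma)\setminus\mathcal S$ be compact. Put
$$I(T)=\int_0^T\mathbf 1_{\mathcal K}(X_t,\Theta_t)\,dt,$$
with integrand $0$ when $U_t=0$. There is a constant $C_{\mathcal K}$ such that, for every $T$ and some $R(T)$,
$$\mathbb E_zI(T)\le C_{\mathcal K}\qquad\text{whenever }|u|\ge R(T).$$
Moreover, $I(t)/t\to0$ almost surely on $\{|U_t|\to\infty\}$.

*Proof.* The second assertion follows from the first. Apply the law of large numbers for bounded martingale differences to the increments $I((k+1)T)-I(kT)$. This gives $\limsup I(t)/t\le C_{\mathcal K}/T$ on $\{|U_t|\to\infty\}$, for every integer $T$.

For $d=1$ we will use two facts. First, each $F_\theta$ has finitely many critical points, because it is nowhere flat. Second, a continuous function with no local minimum inside an interval is nondecreasing up to a maximiser and nonincreasing after it.

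### The diffusion

Fix $T$ and initial states $z_k$ with $r=|u_k|\to\infty$. We show that $\mathbb E_{z_k}I(T)\to0$. Constants in this part may depend on $T$.

Passing to a subsequence, assume that $u_k/r\to\theta$ and that the measures $\mathbb E_{z_k}\int_0^T\delta_{X_t}dt$ converge weakly to a measure $\nu$. Since $\Theta_t\to\theta$ uniformly on $[0,T]$, it suffices to prove that $\nu\{x:(x,\theta)\in\mathcal K\}=0$.

Write $f=F_{u_k/r}$. For a smooth function $\varphi$ on $M$, the drift of $\varphi(X_t)$ is
$$\mathcal A\varphi=\tfrac12\Delta\varphi+\langle-r\nabla f+b_t,\nabla\varphi\rangle,\qquad |b_t|\le C .$$
Taking $\varphi=f$ gives
$$\mathbb E\int_0^Tr|\nabla f|^2(X_t)\,dt\le C_0.\tag{2}$$
Thus $\nu$ is carried by the critical set of $F_\theta$. Let $K$ be the compact set of critical points $p$ of $F_\theta$ with $(p,\theta)\in\mathcal K$. We must show that $\nu(K)=0$.

**Case $d\ge2$.** There is $\sigma>0$ such that, for each $p\in K$, the Hessian $\nabla^2F_\theta(p)$ has an eigenvalue $-\sigma_p\le-\sigma$. Extend a corresponding unit eigenvector to a smooth vector field $\xi_p$, and put $g_p=\langle\nabla f,\xi_p\rangle$.

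Fix $\eta>0$. On a neighbourhood $O_p$ of $p$, for all large $k$,
$$|\nabla g_p+\sigma_p\xi_p|\le\eta,\qquad|\nabla g_p|\ge\sigma/2 .$$
Let $\chi(s)=\sqrt{1+s^2}$ and $\psi_p=r^{-1}\chi(\sqrt r\,g_p)$. With $s=\sqrt r\,g_p$, we have on $O_p$
$$\begin{aligned}\mathcal A\psi_p&=\tfrac12\chi''(s)|\nabla g_p|^2-\sqrt r\,\chi'(s)\langle\nabla f,\nabla g_p\rangle+O(r^{-1/2})\\&\ge c_0-\eta\sqrt r\,|\nabla f|+O(r^{-1/2}).\end{aligned}$$
Here $c_0=\inf_s\big(\sigma^2\chi''(s)/8+\sigma s\chi'(s)\big)$ is positive and independent of $\eta$.

Choose finitely many smooth functions $\zeta_i\ge0$, supported in sets $O_{p_i}$, with $\sum\zeta_i\le1$ and equality on $K$. Put $\psi=\sum\zeta_i\psi_{p_i}$. We have
$$|\psi_p|\le r^{-1}+Cr^{-1/2}|\nabla f|,\qquad|\nabla\psi_p|\le Cr^{-1/2},\qquad|\mathcal A\zeta_i|\le C_\eta(1+r|\nabla f|).$$
Hence $\psi\to0$ uniformly, and
$$\mathcal A\psi\ge c_0\sum\zeta_i-\eta\sqrt r\,|\nabla f|-C_\eta r^{-1/2}(1+r|\nabla f|^2).$$
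Dynkin's formula, (2) and the Cauchy–Schwarz inequality give $c_0\,\nu(K)\le\eta\sqrt{TC_0}$. Let $\eta\to0$.

**Case $d=1$.** Fix $p\in K$ and put $J=[p-\eta,p+\eta]$. For small $\eta$, the point $p$ is the only critical point of $F_\theta$ in $J$. Also, for large $k$, the function $f$ has no local minimum in $J$. If $x_k$ maximises $f$ on $J$, then $(x_k-x)f'(x)\ge0$ on $J$.

Let $0\le\zeta\le1$ be a smooth cutoff supported in $J$ and equal to $1$ near $p$. Fix smooth functions $\zeta_\pm\ge0$ of integral $1$, supported in $\{\pm F_\theta'>0\}$ and independent of $\eta$. Choose $\alpha_\pm\in[0,4\eta^2]$ so that
$$g=(x_k-x)\zeta+\alpha_+\zeta_+-\alpha_-\zeta_-$$
has integral zero. Then $g=\varphi'$ for a periodic function $\varphi$ with $|\varphi|+|g|\le C\eta$. For large $k$ we have $gf'\ge0$, so $\mathcal A\varphi\le g'/2+C\eta$.

The function $g'$ is bounded uniformly in $k$. It equals $-1$ on a fixed neighbourhood of $p$, and $0$ on fixed neighbourhoods of the other critical points of $F_\theta$. Dynkin's formula therefore gives $\nu(\{p\})\le C\eta$. Let $\eta\to0$.

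### The jump process

Let $a=\langle\nabla F_\theta(x),v\rangle$, and let $a_t$ be its value along the process. A bounce changes $a$ into $-a$, so $La\le C-2ra_+^2$ for $r\ge1$. Hence $\mathbb E_z\int_0^{T+1}(a_t)_+^2dt\to0$ as $r\to\infty$, uniformly in the other coordinates of $z$.

Since $\frac d{dt}F_{\Theta_t}(X_t)=a_t+O(1/|U_t|)$, it follows that for large $r$
$$\mathbb E_z\int_0^{T+1}(a_t)_-\,dt\le2\|F\|_\infty+1.\tag{3}$$

We claim that there is $c>0$ such that
$$\mathbb E_z\int_0^1(a_t)_-\,dt\ge c\qquad\text{if }(x,\theta)\in\mathcal K\text{ and }r\text{ is large}.\tag{4}$$
Given (4), the Markov property and Fubini's theorem bound $c\,\mathbb E_zI(T)$ by the left side of (3). This proves the lemma.

To prove (4), take a compact neighbourhood $\mathcal K'$ of $\mathcal K$ disjoint from $\mathcal S$. For every small $\varepsilon>0$ there is $c>0$ with the following property. For each $(y,\theta)\in\mathcal K'$, a proportion at least $c$ of the unit vectors $v$ are *good*, meaning that $t\mapsto F_\theta(\exp_ytv)$ is nonincreasing on $[0,\varepsilon]$ and drops there by at least $c$.

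* If $d\ge2$, at each point of $\mathcal K'$ some $v$ makes the first or the second derivative of this function negative at $t=0$. That derivative stays bounded away from zero for nearby $(y,\theta,v)$ and small $|t|$. In the second case, one of $\pm v$ also has nonpositive first derivative. Compactness gives the property.
* If $d=1$, the function $F_\theta$ has no local minimum in $[y-\varepsilon,y+\varepsilon]$, so it is nonincreasing in one direction from $y$. Its oscillation on arcs of length $\varepsilon$ is bounded below, by compactness and non-flatness.

Take $\varepsilon<1/2$ so small that $\mathcal K'$ contains the closed $\varepsilon$-neighbourhood of $\mathcal K$. With probability bounded below, the first refreshment occurs before time $\varepsilon$ and selects a vector that is good for $\theta=\Theta_0$. Along the resulting geodesic segment the bounce rate is at most $\|\nabla F_{U_t-U_0}\|_\infty\le C$. So, with probability bounded below, the particle completes the segment without a further jump. On that event $\int_0^1(a_t)_-dt\ge c-O(1/r)$, which proves (4). ∎

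### Proof of Theorem 2(a)

Let $g(x,\theta)=\nabla N(\theta)\cdot F(x)$, so that $\frac d{dt}N(U_t)=g(X_t,\Theta_t)$. For small $\delta>0$, the set $\mathcal K=\{g\ge-\delta\}$ misses $\mathcal S$. By Lemma 5 we can choose $T$, and then $R$, such that
$$\mathbb E_z[N(U_T)-N(u)]\le-\delta T+CC_{\mathcal K}\le-1\qquad(|u|\ge R).\tag{5}$$

This forces $0$ to be interior to the convex hull of $F(M)$. Otherwise $F_e\ge0$ for some $e\in\Sigma$. Starting from $u=Re$, we would have $|U_t|\ge R$ forever, and iterating (5) would make $\mathbb EN(U_{kT})$ negative. So Lemma 4(b) applies.

The increment in (5) is bounded. Set $N(0)=0$ and $\mathcal V=e^{\kappa N(u)}$. For every small $\kappa>0$, Taylor's formula gives $P_T\mathcal V\le\gamma\mathcal V+K$ with $\gamma=1-\kappa/2$ and some $K$. Consequently $P_{kT}\mathcal V\le\gamma\mathcal V+K'$ for all $k\ge1$, where $K'=K/(1-\gamma)$.

We use Harris' theorem in the form [HM, Theorem 1.2]. Suppose that $P\mathcal V\le\gamma\mathcal V+K'$, and that the measures $P(z,\cdot)$ dominate a common nonzero measure on $\{\mathcal V\le R'\}$ for some $R'>2K'/(1-\gamma)$. Then $P$ has a unique invariant probability $\mu$, and
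$$\|P^j(z,\cdot)-\mu\|_{TV}\le C(1+\mathcal V(z))e^{-cj}.$$

By Lemma 4(b), this applies to $P=P_{kT}$ for large $k$. Each $\mu P_t$ is $P$-invariant, so it equals $\mu$. The distance to $\mu$ is nonincreasing in time, so the bound extends to all $t$. Full support follows from Lemma 4(b). Since $N(u)\le C|u|$ and $\kappa$ is arbitrarily small, the process is exponentially ergodic. ∎

## 4. Barriers and trapping

**Lemma 6.** Let $\Psi(x,\theta)=F_\theta(x)-\ell(\theta)$, with $\ell$ smooth on $\Sigma$. Let $\mathcal D\subset M\times\Sigma$ be compact, and suppose $\nabla F_\theta(x)\ne0$ on $\mathcal D\cap\{\Psi\ge0\}$. Start with $(X_0,\Theta_0)\in\mathcal D$ and $r_0=|U_0|\ge1$. Define
$$\tau=\inf\{t:(X_t,\Theta_t)\notin\mathcal D\text{ or }|U_t|<1\},$$
$$\Xi=\sup_{t\le\tau}\,(r_0+t)^{-4}\exp\big(|U_t|^{1/3}\Psi(X_t,\Theta_t)\big).$$
Then $\Xi<\infty$ almost surely. If $\Psi(X_0,\Theta_0)\le0$, then $\mathbb P(\Xi>1)\le C/r_0$.

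*Proof.* Put $\beta=r^{1/3}$. We construct $\Phi=he^{\beta\Psi}$, with $\frac12\le h\le2$, such that
$$L\Phi\le Cr^2\qquad\text{for }(x,\theta)\in\mathcal D,\ r\ge1.\tag{6}$$
For the choices of $h$ below, (6) is immediate where $\Psi\le0$, and also where $r$ is bounded. So it suffices to show that $L\Phi\le0$ on $\mathcal D\cap\{\Psi\ge0\}$ for large $r$. On this set $|\nabla F_\theta|\ge c_0>0$. Note also that $\partial_u(\beta\Psi)=O(r^{-2/3})$.

For the diffusion take $h=1$. Then
$$L\Phi/\Phi=\tfrac12\beta\Delta F_\theta+(\tfrac12\beta^2-r\beta)|\nabla F_\theta|^2+O(r^{-2/3}),$$
which is negative for large $r$.

For the jump process take $h=1+\varepsilon a-c_1a^2$, where $a=\langle\nabla F_\theta,v\rangle$. Fix $c_1>0$ so small that $\frac12\le h\le2$ for all small $\varepsilon>0$. The mean of $a^2$ over $v$ is $|\nabla F_\theta|^2/d$. Therefore
$$\begin{aligned}e^{-\beta\Psi}L\Phi={}&\beta ah+(\varepsilon-2c_1a)\nabla^2F_\theta(v,v)-2\varepsilon ra_+^2\\&+\lambda\big(c_1a^2-\varepsilon a-c_1|\nabla F_\theta|^2/d\big)+O(r^{-2/3})\\ \le{}&\big[\beta ah+C|a|-2\varepsilon ra_+^2\big]+C\varepsilon-\lambda c_1c_0^2/d+O(r^{-2/3}),\end{aligned}$$
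with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon<\lambda c_1c_0^2/(2d)$.

If $a\le0$, the bracket is nonpositive once $\beta\ge2C$. If $a>0$, it is at most $(2\beta+C)^2/(8\varepsilon r)$, which tends to $0$. This proves (6).

Since $|U_t|\le C(r_0+t)$, it follows that
$$(r_0+t)^{-4}\Phi(Z_t)+\frac{C'}{r_0+t},$$
stopped at $\tau$, is a nonnegative supermartingale for a suitable constant $C'$. The maximal inequality gives both assertions. ∎

**Lemma 7.** Let $(p,e)\in M\times\Sigma$. Assume one of the following.

* (A) The point $p$ is a trap and $e=F(p)/|F(p)|$.
* (B) The hypotheses of Theorem 1 hold, and $p$ is a local minimum of $F_e$ with $F_e(p)\ge0$.

Then there are an open neighbourhood $\mathcal N$ of $(p,e)$ and a number $R$ such that
$$\mathbb P_z(X_t\to p)\ge\tfrac14\qquad\text{if }(x,\theta)\in\mathcal N\text{ and }|u|>R.$$
Moreover, $\inf_{|u|\le R'}\mathbb P_z(X_t\to p)>0$ for every $R'$.

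*Proof.* In both cases $F(p)=we$ with $w\ge0$, and $w=0$ only if $n=1$. Put $\Psi_0(x,\theta)=F_\theta(x)-F_\theta(p)$.

**Step 1: the trapping region.** Choose successively a small closed ball $B$ about $p$, a small closed cap $\Gamma$ about $e$ (with $\Gamma=\{e\}$ if $n=1$), and $\eta>0$, such that:

1. $F_e>w$ on $B\setminus\{p\}$;
2. $\nabla F_\theta(x)\neq0$ at every point of $B\times\Gamma$ where $\Psi_0>0$;
3. $\Psi_0>2\eta$ on $\partial B\times\Gamma$;
4. the set $\{\theta:\theta\cdot e\ge w/(w+2\eta)\}$ lies in the interior of $\Gamma$, relative to $\Sigma$.

Property 2 holds in case (A) because $F_\theta$ is convex along the radii of $B$. It holds in case (B) because $p$ is an isolated critical point.

Let $\mathcal D=(B\times\Gamma)\cap\{\Psi_0\le2\eta\}$, and define $\tau$ as in Lemma 6. Let
$$\mathcal N=\{(x,\theta):x\in\operatorname{int}B,\ \Psi_0<\eta,\ \theta\cdot e>w/(w+2\eta)\}.$$
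Start in $\mathcal N$ with $r_0=|U_0|$ large. Since $\frac d{dt}|U_t|=F_{\Theta_t}(X_t)\le w+\Psi_0(X_t,\Theta_t)$, we have for $t\le\tau$
$$U_t\cdot e\ge U_0\cdot e+wt,\qquad|U_t|\le r_0+(w+2\eta)t.\tag{7}$$
By property 4, $\Theta_t$ stays in the interior of $\Gamma$ up to time $\tau$.

**Step 2: growth of $U$.** We claim that, with probability at least $1/2$,
$$|U_t|\ge c\sqrt{r_0+t}\qquad\text{for all }t\le\tau.\tag{8}$$
If $w>0$, this follows from (7).

If $w=0$, we may assume $e=1$, after changing the signs of $F$ and $U$. Let $\rho=\operatorname{dist}(\cdot,p)$. The leading Taylor term of $F$ at $p$ is positive definite, so $\rho|\nabla F|\le CF$ on $B$, provided $B$ was chosen small.

Put $\psi=\rho^2/2$ for the diffusion, and $\psi=\langle\nabla(\rho^2/2),v\rangle$ for the jump process. For small $B$ and $u\ge0$, in both cases $|\psi|\le1$ and
$$L\psi\ge\tfrac14-2u\rho|\nabla F|\ge\tfrac14-C_1uF .$$
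Thus $G=(2-\psi)e^{-C_1u^2}$ satisfies
$$LG=e^{-C_1u^2}\big(-L\psi-2C_1uF(2-\psi)\big)\le-\tfrac14e^{-C_1u^2}\le-G/12 .$$
With probability at least $1/2$, the stopped supermartingale $e^{t/12}G(Z_t)$ never exceeds twice its initial value. On that event $C_1U_t^2\ge C_1r_0^2+t/12-\log6$, which gives (8).

**Step 3: confinement and convergence.** Apply Lemma 6 to $\Psi=\Psi_0-\eta$. For large $r_0$, with probability at least $1/4$, both (8) and $\Xi\le1$ hold. On this event, for $t\le\tau$ we have $|U_t|\ge2$ and
$$\Psi_0(X_t,\Theta_t)\le\eta+C(r_0+t)^{-1/6}\log(r_0+t)\le\tfrac32\eta .$$
By property 3 and Step 1, the process cannot reach the boundary of $\mathcal D$. Hence $\tau=\infty$.

Now apply the first assertion of Lemma 6 to $\Psi_0-1/j$, for every $j\geq1$. On the same event, almost surely $\limsup\Psi_0(X_t,\Theta_t)\le0$.

If $w>0$, this gives $\limsup|U_t|/t\le w$, and then (7) gives $\Theta_t\to e$. If $w=0$, then $\Theta_t=e$ throughout. In either case $\limsup F_e(X_t)\le w$, so $X_t\to p$ by property 1.

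**Step 4: reaching the region.** On the event in Lemma 4(a), with $|u|\le R'$,
$$|U_T/T-F(p)|\le C\varepsilon+(R'+C)/T.$$
If $w>0$, taking $\varepsilon$ small and $T$ large gives $(X_T,\Theta_T)\in\mathcal N$ and $|U_T|>R$. If $w=0$, use instead a point $p'\neq p$ close to $p$, for which $F(p')$ is a positive multiple of $e$. The Markov property gives the last assertion. ∎

## 5. Proofs of Theorems 1 and 2

**Theorem 2(b).** The first assertion is Lemma 7.

For the converse, fix two disjoint closed balls in $M$. On $\{\liminf|U_t|<\infty\}$, the sequence $(U_{kD})_k$ returns infinitely often to some bounded set. By Lemma 4(a) and the conditional Borel–Cantelli lemma, $X$ then almost surely visits both balls at arbitrarily large times. So convergence of $X_t$ implies $|U_t|\to\infty$.

Apply Lemma 5 to the sets $\{\operatorname{dist}(\cdot,\mathcal S)\ge1/j\}$. It shows that, almost surely on $\{|U_t|\to\infty\}$, the path $(X_t,\Theta_t)$ has an accumulation point in $\mathcal S$. Finally, $X_t\to p$ implies $U_t/t\to F(p)$. ∎

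**Theorem 2(c).** Each $F_\theta$ has exactly two critical points, a nondegenerate minimum and a nondegenerate maximum. So $\mathcal S$ consists of the pairs $(x,\theta)$ where $x$ minimises $F_\theta$. If $0$ is interior to $Q$, part (a) applies with $N(u)=|u|$.

If $0\notin Q$, let $F(p)=we$ be the point of $Q$ nearest to $0$, with $e\in\Sigma$ and $w>0$. Then $p$ is the unique minimiser of $F_e$, and it is a trap. Also $U_t\cdot e\ge U_0\cdot e+wt$.

On $\mathcal S$ we have $F_\theta(x)\le F_\theta(p)\le w$. Lemma 5 therefore gives $\limsup|U_t|/t\le w$, and so $\Theta_t\to e$. The accumulation point of $(X_t,\Theta_t)$ in $\mathcal S$ must then be $(p,e)$. By Lemma 7 and (Z), $X_t\to p$ almost surely. ∎

**Theorem 1.** Here $\mathcal S$ is finite. It consists of the pairs $(x,1)$ with $x$ a local minimum and $(x,-1)$ with $x$ a local maximum. The set $\mathcal M$ corresponds to the pairs with $\theta F(x)\ge0$.

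(a) Apply Theorem 2(a) with $N(u)=|u|$.

(b) By Lemma 7, each $p\in\mathcal M$ is the limit with positive probability. Let $\mathcal N_p$ be the neighbourhood given by that lemma. Let $\mathcal E$ be the event that $X_t$ converges to a point of $\mathcal M$.

By Lemma 7 and (Z), almost surely on $\mathcal E^c$ we have $|U_t|\to\infty$, and $(X_t,\Theta_t)$ eventually avoids every $\mathcal N_p$. For small $\delta>0$, the compact set
$$\mathcal K=\{(x,\theta):\theta F(x)\ge-\delta\}\setminus\bigcup_{p\in\mathcal M}\mathcal N_p$$
misses $\mathcal S$. On $\mathcal E^c$ we eventually have $\frac d{dt}|U_t|\le-\delta+C\mathbf 1_{\mathcal K}(X_t,\Theta_t)$. Lemma 5 gives $\limsup|U_t|/t\le-\delta$, which is impossible. Hence $\mathbb P_z(\mathcal E)=1$, and $|U_t|\to\infty$ by Theorem 2(b).

(c) Let $\varphi$ be a smooth function on $M$ equal to $\operatorname{dist}(\cdot,p)^2/2$ near $p$. The leading Taylor term of $F$ at $p$ is definite and homogeneous of degree $m$. Hence, as $x\to p$,
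$$\Delta\varphi\to d,\qquad\langle\nabla F,\nabla\varphi\rangle=(m+o(1))F.$$
On $\{X_t\to p\}$, Theorem 2(b) shows that $U_tF(X_t)\ge0$ eventually. The martingale part of $\varphi(X_t)$ has bracket $O(t)$, so it is $o(t)$ almost surely. Since $U_tF(X_t)=\frac12\frac d{dt}U_t^2$, Itô's formula gives
$$(m+o(1))\,U_t^2=d\cdot t+o(t).\qquad∎$$

## 6. Proof of Theorem 3

### 6.1 Rank two on the circle

For $\theta=(\cos\alpha,\sin\alpha)$ we have $F_\theta(x)=\rho(x)\cos(x-\alpha)$. This is a nonconstant trigonometric polynomial, so $F$ is nowhere flat. Also, $F$ never vanishes. Let $J=[-\pi/6,\pi/6]$.

**Possible limits.** The first two derivatives of $W(p,\cdot)$ at $p$ are $\rho\rho'$ and $\rho(\rho''-\rho)$. By Theorem 2(b), a limit of $X_t$ must satisfy $\rho'=0$ and $\rho''\ge\rho$.

* For $j=0$, the critical points of $\rho$ are $0$ and $\pi$, and $\rho''\le0$ at both. So almost surely $X_t$ does not converge.
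* For $j=1$, we have $\rho'(\pi)=0$ and $\rho''(\pi)=1200>\rho(\pi)$, so $\pi$ is a trap. The only critical point of $\rho$ in $J$ is $0$, where $\rho''=0$. So almost surely $X_t$ has no limit in $J$.

**Confinement to $J$.** Let $\Gamma=\{(\cos\alpha,\sin\alpha):\alpha\in J\}$. On $J\times\Gamma$,
$$\rho/2\le F_\theta\le\rho,\qquad|F_\theta'|\ge|\rho'|/2-\rho .$$
Moreover $\rho(\pm\pi/6)>6$, and for $0<|x|\le\pi/6$,
$$\frac{|\rho'|}{\rho-1}=2\cot\frac{|x|}2-j\tan\frac{|x|}2>7 .$$
Thus $F_\theta>3$ on $\partial J\times\Gamma$. At points of $J\times\Gamma$ where $F_\theta\ge2$, we have $\rho\ge2$, hence $|\rho'|\ge7\rho/2$ and $F_\theta'\ne0$. So Lemma 6 applies with
$$\Psi=F_\theta-2,\qquad\mathcal D=(J\times\Gamma)\cap\{F_\theta\le3\}.$$

Start with $(X_0,\Theta_0)$ near $(0,(1,0))$ and $r_0$ large. While $X_t\in J$, the vector $F(X_t)$ lies in the convex cone spanned by $\Gamma$. Hence $\Theta_t\in\Gamma$, and the first coordinate of $U_t$ is at least $(r_0+t)/2$.

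By Lemma 6, with probability at least $1/2$ we have $F_{\Theta_t}(X_t)\le5/2$ up to time $\tau$. This forces $\tau=\infty$. On this event $X$ stays in $J$ forever and $|U_t|\to\infty$.

Since $F(0)=(1,0)$, Step 4 of Lemma 7 shows that such starting states are reached with probability bounded below on each set $\{|u|\le R\}$. Apply (Z) to $\mathcal E=\{|U_t|\to\infty\}$. It shows that $|U_t|\to\infty$ almost surely on $\mathcal E^c$, so $\mathbb P_z(\mathcal E)=1$.

For $j=1$, convergence to $\pi$ has positive probability. So does eventual confinement to $J$, on which $X_t$ does not converge. This proves (a). ∎

### 6.2 A degenerate saddle

In this example, the ways down from the saddle are channels that narrow as $U$ grows.

**The function.** Let $k=d-1$, and write $x=(s,y)\in(\mathbb R/2\pi\mathbb Z)^{1+k}$. Choose a smooth, even, $2\pi$-periodic function $\omega$ with
$$\omega(s)=s^2\text{ near }0,\qquad\omega'>0\text{ on }(0,\pi),\qquad\omega(\pi)=2,\qquad\omega''(\pi)<0.$$
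Put
$$w=\sum_{i=1}^k\omega(y_i),\qquad F=1+\tfrac12\omega(s)^9w+w^{10}-\omega(s)^{250}.$$
The origin is a critical point and is not a local extremum. Away from it $\partial_wF>0$. So every other critical point has $y\in\{0,\pi\}^k$, and $\partial_{y_i}^2F$ there has the sign of $\omega''(y_i)\neq0$.

For fixed $y$, the function $F$ is a nonconstant polynomial in $\omega(s)$. It decreases if $w=0$. If $w>0$, it first increases and then possibly decreases. Consequently:

* There are finitely many critical points, and $F$ is nowhere flat.
* The only local minimum is $(\pi,0)$, where $F<0$. Every local maximum has $F>1$.
* Critical values with $s\ne\pi$ are at least $1$, and those with $s=\pi$ are odd integers.

So $F$ has all the stated properties.

**A Lyapunov function.** Work in a small ball $B$ about the origin on which $|x|\le1$, $w=|y|^2$, $\frac12\le F\le2$, and
$$F=1+\tfrac12s^{18}w+w^{10}-s^{500}.$$
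Let $\ell=4$ if $d\in\{2,3\}$, and $\ell=12$ if $d\ge4$. In both cases $\ell\le4k$. Define
$$q=s^2-8w,\qquad G=q_+^\ell+w^\ell,\qquad H=u^{1/20}G .$$
The function $G$ is $C^2$. Since $|x|^2\le q_++9w$, we have $G\ge c|x|^{2\ell}$.

Consider the region $\{x\in B,\ u\ge R,\ H\le1\}$. There $|x|\le Cu^{-1/480}$. For large $R$, the region therefore avoids $\partial B$, and $1000us^{500}\le\frac12$ on it.

Direct computation gives
$$Lq=1-8k-u\big(2s^{18}w-320w^{10}-1000s^{500}\big),\qquad|\nabla q|^2=4q+288w .$$
Where $q>0$ we have $w\le s^2/8$, and so $320w^{10}\le s^{18}w$. At such points,
$$L(q_+^\ell)\le\ell q^{\ell-1}\big(2\ell-1-8k+1000us^{500}\big)+\ell wq^{\ell-2}\big(144(\ell-1)-us^{18}q\big).$$
The first term is at most $-2q^\ell$. The second is positive only if $s^{18}q\le C/u$. In that case, since $q\le s^2$,
$$wq^{\ell-2}\le s^2q^{\ell-2}\le(s^{18}q)^{(\ell-1)/10}\le Cu^{-(\ell-1)/10}.$$
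Where $q\le0$ we have $L(q_+^\ell)=0$. Similarly,
$$L(w^\ell)\le\ell w^{\ell-1}\big(k+2\ell-2-40uw^{10}\big)\le-2w^\ell+Cu^{-(\ell-1)/10}.$$
Since $LH=u^{1/20}LG+FH/(20u)$, we obtain on the region
$$LH\le-H+C_2u^{-\gamma},\qquad\gamma=\frac{\ell-1}{10}-\frac1{20}=\begin{cases}1/4,&d=2,3,\\21/20,&d\ge4.\end{cases}\tag{9}$$

**Survival.** Start with $x\in B$, $u>R$ and $H<1/2$. Let $\tau$ be the first time at which $H=1$. Before $\tau$ the process stays in the region, and $U_t\ge R+t/2$.

Put $\epsilon(t)=C_2(R+t/2)^{-\gamma}$, which is at most $1/2$ for large $R$. By (9), before $\tau$,
$$L(1-H)\ge H-\epsilon(t)\ge-2\epsilon(t)(1-H).$$
So $(1-H(Z_t))\exp\big(2\int_0^t\epsilon\big)$, stopped at $\tau$, is a submartingale. It vanishes at $\tau$, and therefore
$$\mathbb P(\tau>t)\ge\tfrac12\exp\Big(-2\int_0^t\epsilon\Big).\tag{10}$$

These starting states are reached with positive probability from every state. Indeed, in Lemma 4(a) take $p$ to be the origin, choose $T$ large enough to ensure $U_T>R$, and then choose $\varepsilon$ small enough to ensure $H(Z_T)<1/2$.

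**Conclusion.** If $d\ge4$, then $\gamma>1$, and (10) gives $\mathbb P(\tau=\infty)>0$. On that event $G(X_t)\le U_t^{-1/20}\to0$, so $X_t$ converges to the saddle.

For every $d\ge2$ and every $z$, (10) gives
$$\mathbb P_z(U_t\ge t/4)\ge c\,e^{-Ct^{3/4}}\qquad\text{for large }t.\tag{11}$$
Suppose that $\|P_t(z,\cdot)-\mu\|_{TV}\le Ce^{-ct}$ for some probability $\mu$. Since $|U_t|\le|U_0|+t\|F\|_\infty$, the $u$-marginal of $\mu$ would have exponential tails. Then $\mathbb P_z(U_t\ge t/4)$ would decay exponentially, contradicting (11). This proves (b). ∎
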